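\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\LL}{\operatorname{ll}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Loewy lengths of Weyl and tilting modules]{Loewy lengths of Weyl modules and projective tilting modules for Schur algebras}
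\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $\la$ be a $p$-regular partition of $r$ with $p$-weight $w$, and let $n\geq r$. We prove that in characteristic $p$ the Weyl module for $GL_n$ with highest weight $\la$ has Loewy length at least $w+1$, and that the corresponding tilting module has Loewy length at least $2w+1$. Thus the lower bound in Martin's conjecture holds for all indecomposable projective-injective modules of the Schur algebra $S(n,r)$. There is no restriction on $p$ or $w$, no character formula is assumed, and both bounds are sharp.

For the symmetric group itself we deduce the same bound for a family of projective modules.

\medskip\noindent 20G43, 20G05, 20C30

\section{Introduction}

The subject of this paper is the Loewy length of the indecomposable summands of tensor space in characteristic $p$. Martin's conjecture (see \cite{T}) states that in a block of the symmetric group $\Sigma_r$ of weight $w<p$ each indecomposable projective module has Loewy length $2w+1$. These projective modules are the images under the Schur functor of the tilting modules $T(\la)$ with $\la$ a $p$-regular partition of $r$. The latter are the indecomposable projective-injective modules for the Schur algebra $S(n,r)$, $n\geq r$, and one may ask the same question about them. We shall show that their Loewy length is never less than $2w+1$.

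Martin's conjecture has been proved for weight $2$ by Scopes \cite{S} and for weight $3$ by Tan \cite{T}. Chuang and Tan \cite{CT} determined the radical series in the Rouquier blocks of weight $w<p$, both for symmetric groups and for Schur algebras. In characteristic $0$ statements of this kind go back to Irving's work on category $\mathcal O$ \cite{I} and are obtained from Kazhdan--Lusztig theory. Andersen and Kaneda determined the Loewy lengths of the regular projective modules for quantum groups at complex roots of unity \cite{AK11} and, assuming Lusztig's conjecture, for Frobenius kernels \cite{AK89}. In all these cases the decomposition numbers are given by Kazhdan--Lusztig polynomials. By Williamson's counterexamples to James's conjecture \cite{W} this is not so in general, even for $w<p$. We know of no earlier proof of the lower bound which applies to all blocks of $S(n,r)$.

Our main result is Theorem \ref{main}. It says that $\Delta(\la)$ has Loewy length at least $w+1$ whenever $\la$ is $p$-regular. The bound for $T(\la)$ then follows by an argument from \cite{AK11}. Recall that $w$ is the number of hook lengths of $\la$ divisible by $p$. We account for these hooks one row at a time. To the first row we attach a highest weight submodule $M(\la)$ of $\Delta(\la)$. Translation functors can increase the Loewy length of a Weyl module, but they behave well on the modules $M(\la)$. This allows us to remove the first row node by node, and to find a new radical layer each time a hook is lost.

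The tools are the row removal of James and Donkin (see \cite{D93}), the results of Brundan and Kleshchev on translation functors \cite{BK}, Kleshchev's branching rule \cite{K}, and the $\mathfrak{sl}_2$-categorifications of Chuang and Rouquier \cite{CR}. Bounding a Loewy length from below by a chain of highest weight modules is a classical device, cf.\ \cite{I} and \cite[3.3]{AK11}. So is the comparison of blocks by means of maximal divided powers, which goes back to Scopes.

We do not settle Martin's conjecture for symmetric groups. We prove no upper bounds. Moreover, the Schur functor may shorten a radical series, and we obtain the lower bound over $\Sigma_r$ only under additional conditions on $\la$, see Corollary \ref{sym} and Proposition \ref{rows}.

Section 2 fixes the notation and lists the results which we quote. Section 3 contains the proof of the main theorem. In Section 4 we pass to symmetric groups, and Section 5 gives two examples.

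\section{Notation and standard facts}

\subsection{Partitions}
Let $k$ be an algebraically closed field of characteristic $p>0$. A partition is $p$-regular if no non-zero part occurs $p$ times, and restricted if consecutive parts differ by less than $p$. For $\la=(\la_1,\la_2,\dots)$ we set $\bar\la=(\la_2,\la_3,\dots)$ and write $\la=(\la_1,\bar\la)$.

The node $(a,b)$ in row $a$ and column $b$ has residue $b-a\in\Z/p\Z$. A node of residue $i$ is called an $i$-node. Note that an $(i+1)$-node of $\bar\la$ is an $i$-node of $\la$.

The weight $w(\la)$ is the number of hook lengths of $\la$ which are divisible by $p$. Let $h(\la)$ be the number of those in the first row. Then
\begin{equation}\label{weight}
w(\la)=h(\la)+w(\bar\la).
\end{equation}
Put $m=\la_1$ and $B(\la)=\{\la_a-a\mid a\geq2\}$. The hook lengths in the first row are the numbers $m-1-x$ with $x<m-1$ and $x\notin B(\la)$. Hence
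\begin{equation}\label{hooks}
h(\la)=\#\{x\in\Z\mid x<m-1,\ x\equiv m-1 \bmod p,\ x\notin B(\la)\}.
\end{equation}
Removing an $i$-node below the first row replaces an element $x\equiv i$ of $B(\la)$ by $x-1$.

List the addable and removable $i$-nodes of a partition from top to bottom. We need two different cancellation rules. If we repeatedly delete a removable node together with an addable node immediately following it, then the addable nodes left over are called \emph{conormal}. If instead we repeatedly delete an addable node together with a removable node immediately following it, then the removable nodes left over are called \emph{normal}. The addable node in the first row is always conormal. The highest removable node of a $p$-regular partition is always normal: it lies in a row $a<p$, so its residue differs from that of the only addable node above it.

\subsection{Polynomial modules}
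Let $\cP$ be the category of strict polynomial functors of finite length over $k$. Its part of degree $r$ is equivalent to the category of finite dimensional $S(n,r)$-modules for any $n\geq r$. We regard the objects of $\cP$ as modules for $GL_n=GL(V)$, with $n$ larger than all degrees under consideration. For each partition $\la$ we have the simple module $L(\la)$, the Weyl module $\Delta(\la)$, the dual Weyl module $\nabla(\la)$ and the indecomposable tilting module $T(\la)$. By a highest weight module we mean a non-zero quotient of a Weyl module. Such a module has simple head, and its endomorphisms are scalars.

Let $\cT$ consist of the direct sums of summands of the tensor powers $V^{\otimes r}$. Let $f$ be the Schur functor, which takes a module of degree $r$ to its weight space of weight $(1^r)$. The following facts can be found in \cite[4.3--4.4]{D98}.

\begin{prop}\label{projinj}
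The indecomposable modules in $\cT$ are the $T(\la)$ with $\la$ $p$-regular. They are the indecomposable projective-injective objects of $\cP$. Such a module has simple socle, which is isomorphic to its head and will be denoted $L[\la]$. We have $fL[\la]\simeq D^\la$, the module $fT(\la)$ is the projective cover $P(D^\la)$, and $f\nabla(\la)$ is the Specht module $S^\la$. Finally, $fL(\sigma)\neq0$ if and only if $\sigma$ is restricted.
\end{prop}

As $\Delta(\la)\subset T(\la)$ we also have $\soc\Delta(\la)=L[\la]$ for $p$-regular $\la$.

\subsection{Loewy length}
The Loewy length $\LL M$ is the least $t$ with $\rad^tM=0$. Let $\Theta$ be an exact functor which takes each composition factor of $M$ to a semisimple module. Then the modules $\Theta(\rad^tM)$ filter $\Theta M$ with semisimple layers. Hence
\begin{equation}\label{ll}
\rad^t\Theta M\subset\Theta(\rad^tM)\ \text{ for all } t,\qquad \LL\Theta M\leq\LL M.
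\end{equation}

\subsection{Removing the first row}
Let $v_1,\dots,v_n$ be the standard basis of $V$, let $\bar V$ be the span of $v_2,\dots,v_n$, and let $e_{ab}$ be the matrix units. For $M\in\cP$ we denote by $\tau_mM$ the sum of the weight spaces whose weights have first coordinate $m$. This is a module for $GL(\bar V)$, and $\tau_m$ is an exact functor $\cP\to\cP$.

Let $\cP_{\leq m}$ consist of the modules whose composition factors $L(\sigma)$ all have $\sigma_1\leq m$. If $\sigma_1\leq m$ and $X$ stands for $L$, $\Delta$ or $T$, then
\begin{equation}\label{trunc}
\tau_mX(\sigma)\simeq\begin{cases}X(\bar\sigma)&\text{if }\sigma_1=m,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
see \cite[II.2.11, II.5.21]{J} and \cite[\S1]{D93}.

We write $\langle U\rangle$ for the submodule generated by a subspace $U$. Suppose that $U$ is a $GL(\bar V)$-submodule of $\tau_mM$ killed by all divided powers $e_{1a}^{(s)}$ with $a\geq2$ and $s\geq1$. This condition is automatic when $M\in\cP_{\leq m}$. The triangular decomposition of the hyperalgebra gives
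\begin{equation}\label{gen}
\langle U\rangle\in\cP_{\leq m}\quad\text{and}\quad\tau_m\langle U\rangle=U.
\end{equation}
If moreover $U$ is a highest weight module of weight $\nu$, then $\langle U\rangle$ is a highest weight module of weight $(m,\nu)$.

\subsection{Translation functors}
The functors $F=V\otimes-$ and $E=\tau_1$ are exact and biadjoint, and they preserve $\cT$. The blocks of $\cP$ are labelled by the multisets of residues of partitions. Accordingly $F=\bigoplus_iF_i$ and $E=\bigoplus_iE_i$, where $F_i$ adds and $E_i$ removes a residue $i$. The summand $F_iM$ is the generalized $i$-eigenspace of
\[
\Omega=\sum_{a,b}e_{ab}\otimes e_{ba}
\]
on $V\otimes M$. The module $F_i\Delta(\la)$ has a filtration with one factor $\Delta(\la\cup A)$ for each addable $i$-node $A$. The highest node gives the bottom factor, and the others follow in order. Likewise $E_i\Delta(\la)$ has a filtration with one factor $\Delta(\la\setminus A)$ for each removable $i$-node $A$.

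For each $i$ the pair $E_i,F_i$ defines an $\mathfrak{sl}_2$-categorification, see \cite[7.5]{CR} and \cite{HTY}. The $\mathfrak{sl}_2$-weight of the block of $\la$ is the number of addable $i$-nodes of $\la$ minus the number of removable ones. We call it the $i$-weight. For a simple module $L$ let $\eps_i(L)$ and $\ph_i(L)$ be the largest exponents $a$ for which $E_i^aL\neq0$ and $F_i^aL\neq0$, respectively. Then $\ph_i(L)-\eps_i(L)$ is the $i$-weight of $L$.

\begin{prop}[{\cite[Section 5]{CR}}]\label{CR}
We have $F_i^a\simeq(F_i^{(a)})^{\oplus a!}$ and $E_i^a\simeq(E_i^{(a)})^{\oplus a!}$ for biadjoint exact functors $F_i^{(a)}$, $E_i^{(a)}$.
\begin{enumerate}
\item[i)] If $L$ is simple and $F_i^{a+1}L=0$, then $F_i^{(a)}L$ is simple or zero. The same holds for $E_i$.
\item[ii)] If $M\neq0$ has $i$-weight $a$ and $E_iM=0$, then $F_i^{a+1}M=0$ and $E_i^{(a)}F_i^{(a)}M\simeq M$.
\end{enumerate}
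\end{prop}

Together with \eqref{ll}, part i) shows that
\begin{equation}\label{max}
F_i^{a+1}M=0\ \text{ implies }\ \LL F_i^{(a)}M\leq\LL M,
\end{equation}
and similarly for $E_i$.

\begin{prop}[{\cite{BK}, see also \cite[Proposition 5.20]{CR}}]\label{BK}
Let $L=L(\nu)$ and $\ph=\ph_i(L)$.
\begin{enumerate}
\item[i)] The partition $\nu$ has $\ph$ conormal $i$-nodes. The highest weight of $F_i^{(\ph)}L$ is obtained by adding all of them to $\nu$.
\item[ii)] If $\ph>0$, then $F_iL$ has a simple head $L^+$, and $\ph_i(L^+)=\ph-1$. The endomorphism $y=\Omega-i$ of $F_iL$ satisfies $y^{\ph}=0$ and $y^{\ph-1}\neq0$.
\item[iii)] If $A$ is an addable $i$-node and $\Hom(F_iL,\nabla(\nu\cup A))\neq0$, then $A$ is conormal.
\end{enumerate}
\end{prop}

The last result we quote is the modular branching rule.

\begin{prop}[{\cite[Chapter 11]{K}}]\label{branch}
Let $\la$ be $p$-regular. Then $\eps=\eps_i(L[\la])$ is the number of normal $i$-nodes of $\la$. Removing all of them gives a $p$-regular partition $\eta$, and $E_i^{(\eps)}L[\la]\simeq L[\eta]$.
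\end{prop}

In \cite{K} this is stated for $D^\la$. The two forms are equivalent. Indeed, $f$ turns $E_i$ into $i$-restriction, and $E_i^aL[\la]$ is a submodule of a module in $\cT$, so it is not killed by $f$ unless it is zero.

\section{Loewy lengths of polynomial modules}

\subsection{Translating a simple module}
We start by extracting a chain of submodules from Proposition \ref{BK}.

\begin{lemma}\label{chain}
Let $L=L(\nu)$ and assume that $\ph=\ph_i(L)>0$. Then the kernel of $y$ on $F_iL$ contains highest weight modules
\[
J_1\supsetneq J_2\supsetneq\dots\supsetneq J_\ph
\]
such that $\hd J_\ph\simeq\hd F_iL$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_s$ be the addable $i$-nodes of $\nu$ from top to bottom. The Weyl filtration of $F_i\Delta(\nu)$ induces a filtration $0=M_0\subset\dots\subset M_s=F_iL$ in which $M_t/M_{t-1}$ is a quotient of $\Delta(\nu\cup A_t)$. None of $\nu\cup A_1,\dots,\nu\cup A_t$ is a weight of $F_iL/M_t$. So $M_t$ is generated by these weight spaces of $F_iL$, and it is stable under $y$.

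If $M_t\neq M_{t-1}$, then $\nu\cup A_t$ is a maximal weight of $F_iL/M_{t-1}$. This gives a non-zero map $F_iL\to\nabla(\nu\cup A_t)$, so $A_t$ is conormal. After deleting repetitions we therefore have a $y$-stable filtration $0=N_0\subset\dots\subset N_d=F_iL$ with $d\leq\ph$, whose factors are highest weight modules with distinct highest weights. Being nilpotent, $y$ is zero on each factor. Since $y^{\ph-1}\neq0$ we get $d=\ph$.

Set $J_t=y^{t-1}N_t$. From $yN_{t+1}\subset N_t$ we see that $J_{t+1}\subset J_t\subset N_1\subset\Ker y$. Also $y^{t-1}N_{t-1}=0$, so $J_t$ is a quotient of $N_t/N_{t-1}$. The smallest term $J_\ph=y^{\ph-1}F_iL$ is a non-zero quotient of $F_iL$. Hence all $J_t$ are non-zero, and they are distinct because their highest weights are.
\end{proof}

\subsection{The modules $M(\la)$}

\begin{defn}
Let $\la$ be a non-empty $p$-regular partition and put $m=\la_1$. We let $M(\la)$ be the submodule of $\Delta(\la)$ generated by
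\[
L[\bar\la]=\soc\Delta(\bar\la)\subset\tau_m\Delta(\la).
\]
\end{defn}

Write $L[\bar\la]=L(\nu)$. Then $\nu_1\leq\la_2$. By \eqref{gen}, $M(\la)$ is a highest weight module of weight $(m,\nu)$ and $\tau_mM(\la)=L[\bar\la]$. The following lemma lets us recognize these modules.

\begin{lemma}\label{recog}
Let $T\in\cT\cap\cP_{\leq m}$ with $m\geq1$. Let $N$ be a submodule of $T$ such that $\tau_mN$ is simple and generates $N$. Then there is a $p$-regular partition $(m,\eta)$ with $\tau_mN\simeq L[\eta]$ and $N\simeq M((m,\eta))$. In particular, $N$ is determined up to isomorphism by $m$ and $\tau_mN$.
\end{lemma}

\begin{proof}
Write $T=\bigoplus_\sigma T(\sigma)\otimes U_\sigma$, where the $\sigma$ are $p$-regular with $\sigma_1\leq m$ and the $U_\sigma$ are vector spaces. By \eqref{trunc} the socle of $\tau_mT$ is
\[
\bigoplus_{\sigma_1=m}L[\bar\sigma]\otimes U_\sigma.
\]
The modules $L[\bar\sigma]$ are pairwise non-isomorphic. So $\tau_mN=L[\bar\sigma]\otimes u$ for one $\sigma$ and some $u\in U_\sigma$, and $N=M(\sigma)\otimes u$.
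\end{proof}

We first apply the functors which leave the first row alone.

\begin{prop}\label{lower}
Let $\la$ be $p$-regular with $\la_1=m\geq1$, and let $j\not\equiv m-1\bmod p$. Put $\eps=\eps_{j+1}(L[\bar\la])$, and let $\eta$ be obtained from $\bar\la$ by removing all normal $(j+1)$-nodes. Then $E_j^{\eps+1}M(\la)=0$, the partition $(m,\eta)$ is $p$-regular, and
\[
\LL M(\la)\geq\LL M((m,\eta)).
\]
\end{prop}

\begin{proof}
The module $E_j^aM(\la)$ is a quotient of $E_j^a\Delta((m,\nu))$. The node $(1,m)$ is not a $j$-node, so all Weyl factors of the latter module have first row $m$. Therefore $E_j^aM(\la)$ is generated by $\tau_mE_j^aM(\la)$. The functor $\tau_m$ commutes with $E=\tau_1$, and a comparison of residues using \eqref{trunc} gives
\[
\tau_mE_j^aM(\la)\simeq E_{j+1}^aL[\bar\la].
\]
Taking $a=\eps+1$ proves the first claim. Taking $a=\eps$ shows that $N=E_j^{(\eps)}M(\la)$ is generated by $\tau_mN$, and $\tau_mN\simeq L[\eta]$ by Proposition \ref{branch}. Moreover $N\subset E_j^{(\eps)}T(\la)\in\cT\cap\cP_{\leq m}$. Now apply Lemma \ref{recog} and \eqref{max}.
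\end{proof}

\subsection{Shortening the first row}
In this subsection we fix $m\geq2$ and let $i$ be the residue $m-1$ of the node $(1,m)$. The nodes $(1,m+1)$, $(1,m-1)$ and $(2,m)$ are not $i$-nodes. In particular $F_i$ preserves $\cP_{\leq m}$. The $i$-nodes below the first row of a partition $\sigma$ are the $m$-nodes of $\bar\sigma$.

\begin{lemma}\label{head}
Let $\sigma_1\leq m-1$. Put $a=\ph_m(L(\sigma))$ and $L(\sigma')=F_m^{(a)}L(\sigma)$. Then
\[
\ph_i(L((m-1,\sigma)))=a+1\quad\text{and}\quad F_i^{(a+1)}L((m-1,\sigma))\simeq L((m,\sigma')).
\]
\end{lemma}

\begin{proof}
The list of addable and removable $i$-nodes of $(m-1,\sigma)$ consists of the addable node $(1,m)$ followed by the list of addable and removable $m$-nodes of $\sigma$. The first entry is never cancelled. So the claim follows from Proposition \ref{BK} i).
\end{proof}

For the rest of the subsection let $\la$ be $p$-regular with $\la_1=m>\la_2$. We put
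\[
M=M(\la),\qquad L=L[\bar\la],\qquad\eps=\eps_m(L),\qquad\ph=\ph_m(L).
\]
Let $\eta$ be obtained from $\bar\la$ by removing its $\eps$ normal $m$-nodes, and set
\[
\la^\flat=(m-1,\eta).
\]

\begin{lemma}\label{count}
The partition $\la^\flat$ is $p$-regular and $h(\la^\flat)=h(\la)-\ph$.
\end{lemma}

\begin{proof}
The partition $\eta$ is $p$-regular. So $\la^\flat$ is $p$-regular unless $\eta$ has $p-1$ parts equal to $m-1$. In that case $\bar\la$ also has exactly $p-1$ such parts, and its highest removable node is $(p-1,m-1)$. This is a normal $m$-node, so it does not belong to $\eta$. We have reached a contradiction.

Let $x$ run through the integers with $x<m-1$ and $x\equiv m-1\bmod p$. By \eqref{hooks}, $h(\la)$ counts those with $x\notin B(\la)$. Let $h'$ count those with $x-1\notin B(\la)$. The addable $m$-nodes of $\bar\la$ correspond to the $x$ with $x-1\in B(\la)$ and $x\notin B(\la)$. The removable ones correspond to the $x$ with $x\in B(\la)$ and $x-1\notin B(\la)$. Here no larger $x$ is needed, since all elements of $B(\la)$ are at most $m-3$. Thus $h(\la)-h'=\ph-\eps$. On the other hand, \eqref{hooks} applied to $\la^\flat$ gives $h(\la^\flat)=h'-\eps$.
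\end{proof}

We shall compare $M$ and $M(\la^\flat)$ through the module
\[
Z=F_i^{(\ph)}M.
\]

\begin{lemma}\label{Z}
We have $F_i^{\ph+1}M=0$. The module $Z$ is generated by $\tau_mZ$, which is isomorphic to the simple module $F_m^{(\ph)}L$.
\end{lemma}

\begin{proof}
For $N\in\cP_{\leq m}$ let $\pi:V\otimes N\to F_iN$ be the projection. Consider the natural map
\[
\iota_N:\ F_m\tau_mN\subset\bar V\otimes\tau_mN\subset\tau_m(V\otimes N)\xrightarrow{\ \pi\ }\tau_mF_iN.
\]
We claim that it is bijective for $N=\Delta((m,\sigma))$ with $\sigma_1<m$. As $\tau_mN$ generates $N$, the subspace $V\otimes\tau_mN$ generates $V\otimes N$. The map $\pi$ kills $v_1\otimes\tau_mN$, because $F_iN\in\cP_{\leq m}$. So $\pi(\bar V\otimes\tau_mN)$ generates $F_iN$, and by \eqref{gen} it equals $\tau_mF_iN$. A comparison of residues shows that $\pi$ vanishes on the summands $F_j\tau_mN$ with $j\not\equiv m$. Hence $\iota_N$ is surjective. Its source and target both have one Weyl factor for each addable $m$-node of $\sigma$. This proves the claim.

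Let $\cD$ be the class of modules filtered by Weyl modules $\Delta((m,\sigma))$ with $\sigma_1<m$. By exactness $\iota_N$ is bijective for all $N\in\cD$. By naturality it is then injective for submodules, and surjective for quotients, of modules in $\cD$. The class $\cD$ is stable under $F_i$, and $M$ is both a submodule of $\Delta(\la)\in\cD$ and a quotient of $\Delta((m,\nu))\in\cD$. So each $F_i^aM$ is both a submodule and a quotient of a module in $\cD$. It follows that $F_i^aM$ is generated by $\tau_mF_i^aM$ and, by induction on $a$, that
\[
\tau_mF_i^aM\simeq F_m^aL.
\]
The cases $a=\ph+1$ and $a=\ph$ give the lemma.
\end{proof}

\begin{lemma}\label{flat}
$\LL Z\geq\LL M(\la^\flat)$.
\end{lemma}

\begin{proof}
Put $M^\flat=M(\la^\flat)$ and $c=\eps+\ph$. Write
\[
L(\sigma)=L[\eta]\simeq E_m^{(\eps)}L.
\]
This module is killed by $E_m$ and has $m$-weight $c$. By adjointness $L$ is a quotient of $F_m^{(\eps)}L(\sigma)$. Applying $F_m^{(\ph)}$ we see that the simple modules $F_m^{(\ph)}L$ and $L(\sigma')=F_m^{(c)}L(\sigma)$ are isomorphic.

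The head of $M^\flat$ is $L((m-1,\sigma))$, and all other composition factors have first row at most $m-2$. Proposition \ref{lower}, applied to $\la^\flat$ and $j=i$, gives $E_iM^\flat=0$. By Lemma \ref{head} the $i$-weight of $M^\flat$ is therefore $c+1$. Consider
\[
Z'=F_i^{(c+1)}M^\flat.
\]
By Proposition \ref{CR} its composition factors are the simple modules $F_i^{(c+1)}K$, where $K$ runs through the composition factors of $M^\flat$. For such a $K$ we have
\[
\Hom(Z',F_i^{(c+1)}K)\simeq\Hom(M^\flat,E_i^{(c+1)}F_i^{(c+1)}K)\simeq\Hom(M^\flat,K).
\]
Thus $Z'$ has simple head, and by Lemma \ref{head} this head is $L((m,\sigma'))$. The other composition factors of $Z'$ have first row at most $m-1$, by Proposition \ref{BK} i). Hence $Z'$ is generated by $\tau_mZ'\simeq L(\sigma')$.

Both $F_i^{(c+1)}T(\la^\flat)\supset Z'$ and $F_i^{(\ph)}T(\la)\supset Z$ belong to $\cT\cap\cP_{\leq m}$. Lemmas \ref{recog} and \ref{Z} now show that $Z\simeq Z'$. So $E_i^{(c+1)}Z\simeq M^\flat$ and $E_i^{c+2}Z=0$, and we conclude by \eqref{max}.
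\end{proof}

\begin{lemma}\label{deep}
There is a submodule $R\subset\rad^{\ph}M$ with $F_i^{(\ph)}R=Z$.
\end{lemma}

\begin{proof}
We may assume $\ph>0$. Define a homomorphism of $GL(\bar V)$-modules
\[
\gamma:\bar V\otimes\tau_m\Delta(\la)\to\tau_{m-1}\Delta(\la),\qquad v_b\otimes u\mapsto e_{b1}u.
\]
It is surjective because $\tau_m\Delta(\la)$ generates $\Delta(\la)$. The character of the target is the skew Schur function $s_{\la/(m-1)}$. Since $\la_2<m$, this equals $s_{(1)}s_{\bar\la}$. So $\gamma$ is bijective.

For $u\in\tau_m\Delta(\la)$ and $a,b\geq2$ we have $e_{1a}u=0$, and hence $e_{1a}e_{b1}u=(\delta_{ab}m-e_{ba})u$. In terms of the operator $\Omega$ for $GL(\bar V)$ this reads
\begin{equation}\label{raise}
\sum_{a\geq2}v_a\otimes e_{1a}\gamma(z)=(m-\Omega)z\qquad\text{for all }z\in\bar V\otimes\tau_m\Delta(\la).
\end{equation}

Let $J_1\supsetneq\dots\supsetneq J_\ph$ be the submodules of $F_mL\subset\bar V\otimes L$ given by Lemma \ref{chain}. They are killed by $\Omega-m$. By \eqref{raise} each $\gamma(J_t)\subset\tau_{m-1}M$ is killed by all $e_{1a}$ with $a\geq 2$. The higher divided powers kill it as well, because $M\in\cP_{\leq m}$. By \eqref{gen} the modules $R_t=\langle\gamma(J_t)\rangle$ are highest weight modules in $\cP_{\leq m-1}$ with $\tau_{m-1}R_t=\gamma(J_t)$. We obtain a chain
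\[
M\supsetneq R_1\supsetneq\dots\supsetneq R_\ph.
\]
Each term has simple head, so its radical contains the next term. Hence $R=R_\ph$ lies in $\rad^\ph M$.

The head of $R$ is $L((m-1,\sigma))$, where now $L(\sigma)=\hd F_mL$. We have $\ph_m(L(\sigma))=\ph-1$ by Proposition \ref{BK} ii). Lemma \ref{head} shows that $F_i^{(\ph)}R$ has a composition factor with first row $m$. So $F_i^{(\ph)}R$ is a submodule of $Z$ which meets $\tau_mZ$ non-trivially. By Lemma \ref{Z} it is all of $Z$.
\end{proof}

\begin{prop}\label{step}
$\LL M(\la)\geq h(\la)-h(\la^\flat)+\LL M(\la^\flat)$.
\end{prop}

\begin{proof}
Take $R$ as in Lemma \ref{deep}. Then $F_i^{\ph+1}R=0$ by Lemma \ref{Z}, so \eqref{max} and Lemma \ref{flat} give
\[
\LL M\geq\ph+\LL R\geq\ph+\LL Z\geq\ph+\LL M(\la^\flat).
\]
By Lemma \ref{count} we have $\ph=h(\la)-h(\la^\flat)$.
\end{proof}

\subsection{Weyl modules and tilting modules}

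\begin{thm}\label{onerow}
For each non-empty $p$-regular partition $\la$ we have
\[
\LL M(\la)\geq h(\la)+1.
\]
\end{thm}

\begin{proof}
We use induction on $|\la|$. There is nothing to prove if $h(\la)=0$, so we may assume $\la\neq(1)$. Put $m=\la_1$. If $\la_2<m$, then $m\geq2$ and the claim follows from Proposition \ref{step} and the induction hypothesis for $\la^\flat$.

Otherwise $\la$ has exactly $t$ parts equal to $m$, where $2\leq t\leq p-1$. Let $j=m-t$ be the residue of the node $(t,m)$. Then $j\not\equiv m-1$ and $j\not\equiv m$. Define $\eta$ as in Proposition \ref{lower}. The highest removable node of $\bar\la$ is $(t-1,m)$. It is a normal $(j+1)$-node, so $|\eta|<|\bar\la|$. In passing from $B(\la)$ to $B((m,\eta))$ we only change elements congruent to $j$ or $j-1$, and neither is congruent to $m-1$. Hence $h((m,\eta))=h(\la)$ by \eqref{hooks}. The claim follows from Proposition \ref{lower} and the induction hypothesis for $(m,\eta)$.
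\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\la$ be a $p$-regular partition of weight $w$. Then
\[
\LL\Delta(\la)\geq w+1\qquad\text{and}\qquad\LL T(\la)\geq2w+1.
\]
In particular, for $n\geq r$ each indecomposable projective-injective module in a block of $S(n,r)$ of weight $w$ has Loewy length at least $2w+1$.
\end{thm}

\begin{proof}
We prove the first inequality by induction on the number of rows. It is clear for the empty partition. Put $m=\la_1$ and $\bar w=w(\bar\la)$. By induction $\rad^{\bar w}\Delta(\bar\la)$ is non-zero, so it contains the simple socle $L[\bar\la]$. By \eqref{trunc} we may apply \eqref{ll} to $\tau_m$, and we get
\[
L[\bar\la]\subset\rad^{\bar w}\tau_m\Delta(\la)\subset\tau_m\rad^{\bar w}\Delta(\la).
\]
Thus $M(\la)\subset\rad^{\bar w}\Delta(\la)$. Theorem \ref{onerow} and \eqref{weight} give
\[
\LL\Delta(\la)\geq\bar w+h(\la)+1=w+1.
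\]

For the second inequality we argue as in \cite[Proposition 3.10]{AK11}. By duality $\rad^w\nabla(\la)$ is non-zero, so it contains $L(\la)$. Since $T(\la)$ maps onto $\nabla(\la)$, it follows that $\la$ is a weight of $\rad^wT(\la)$. The $\la$-weight space of $T(\la)$ is one-dimensional and generates $\Delta(\la)$. So $\Delta(\la)\subset\rad^wT(\la)$, and $\LL T(\la)\geq w+(w+1)$.
\end{proof}

\begin{rem}
Both bounds are attained in the Rouquier blocks of weight $w<p$, see \cite{CT}. The assumption that $\la$ is $p$-regular cannot be dropped: the partition $(1^{pw})$ has weight $w$, and $\Delta((1^{pw}))=T((1^{pw}))$ is simple.
\end{rem}

\section{Loewy lengths for symmetric groups}

\subsection{Partitions with a short first row}
The Schur functor kills the simple modules with non-restricted highest weights. When no such module occurs, Theorem \ref{main} carries over.

\begin{cor}\label{sym}
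Let $\la$ be a $p$-regular partition with $p$-core $\kappa$ and weight $w$. If $\la_1<\kappa_1+p$, then
\[
\LL S^\la\geq w+1\qquad\text{and}\qquad\LL P(D^\la)=\LL P(D^\la\otimes\operatorname{sgn})\geq2w+1.
\]
\end{cor}

\begin{proof}
Let $\sigma$ be a non-restricted partition with $p$-core $\kappa$, say with $\sigma_a-\sigma_{a+1}\geq p$. Subtracting $p$ from each of the first $a$ parts gives a partition with the same $p$-core, and so a partition containing $\kappa$. Therefore $\sigma_1\geq\kappa_1+p>\la_1$. This shows that all composition factors of $T(\la)$ and of $\nabla(\la)$ are restricted. As $f$ is given by multiplication with an idempotent, it then preserves the submodule lattices of these two modules. Now use Theorem \ref{main} and Proposition \ref{projinj}.
\end{proof}

\subsection{Arbitrary partitions}
In general we obtain a weaker bound. Let $s(\la)$ be the number of rows of $\la$ which contain a hook length divisible by $p$. So $s(\la)=w(\la)$ if and only if no row contains two such hook lengths.

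\begin{prop}\label{rows}
Let $\la$ be $p$-regular. Then the algebra $\End P(D^\la)$ has Loewy length at least $s(\la)+1$. If $\Ext^1(D^\la,D^\la)=0$, then $\LL P(D^\la)\geq2s(\la)+1$.
\end{prop}

\begin{proof}
We have $\End P(D^\la)\simeq\End T(\la)$. We show by induction on the number of rows that some product of $s(\la)$ non-invertible endomorphisms of $T(\la)$ is non-zero. For $m=\la_1$ the functor $\tau_m$ gives a surjection of local algebras $\End T(\la)\to\End T(\bar\la)$, see \cite[\S1]{D93}. By induction there is a product $\psi$ of $s(\bar\la)$ non-invertible endomorphisms of $T(\la)$ with $\tau_m\psi\neq0$. If $h(\la)=0$ we are done.

Suppose $h(\la)>0$. The image $Y$ of $\psi$ contains $\soc\tau_mT(\la)$ and hence $M(\la)$. By Theorem \ref{onerow} it is not simple. Its head is $L[\la]$. As $T(\la)$ is injective, the map $Y\to L[\la]\subset T(\la)$ extends to an endomorphism $\theta$ of $T(\la)$. This endomorphism kills $\rad Y\neq0$, and $\theta\psi\neq0$. This completes the induction.

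If $D^\la$ has no self-extensions, then each non-invertible endomorphism of $P(D^\la)$ has image in $\rad^2P(D^\la)$. The second statement follows.
\end{proof}

\begin{rem}
The vanishing of $\Ext^1(D^\la,D^\la)$ for odd $p$ is the Kleshchev--Martin conjecture; see \cite{GKMM} and the recent preprint \cite{KM}.
\end{rem}

\section{Two examples}

\subsection{The partition $(3,1)$ for $p=2$}
The hook lengths in the first row are $4,2,1$, so $h(\la)=w(\la)=2$. Here $L[\bar\la]=\bar V$ and $M(\la)=\Delta(\la)$. We have $F_1\bar V=\bar V\otimes\bar V$ and $\ph=2$. The chain in Lemma \ref{chain} consists of the symmetric tensors $J_1=\Delta((2))$ and their socle $J_2=L((1,1))$. Lemma \ref{deep} gives nested submodules of $\Delta((3,1))$ with heads
\[
L((3,1)),\qquad L((2,2)),\qquad L((2,1,1)).
\]
The first two are killed by the Schur functor. The Specht module $S^{(3,1)}$ has only two composition factors, so the bound for $S^\la$ in Corollary \ref{sym} fails without the assumption on $\la_1$.

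\subsection{The partition $(3,3)$ for $p=3$}
Each row contains one hook of length $3$. The second row accounts for the inclusion $M(\la)\subset\rad\Delta(\la)$, and $M(\la)$ has highest weight $(3,2,1)$. For the first row the proof of Theorem \ref{onerow} runs through the partitions
\[
(3,3),\quad(3,2),\quad(2,2),\quad(2,1),\quad(1,1).
\]
The first and third steps use Proposition \ref{lower}. The second and fourth use Proposition \ref{step}, with $\ph=0$ and $\ph=1$ respectively. We get $\LL M(\la)\geq2$, and hence $\LL\Delta(\la)\geq3$ and $\LL T(\la)\geq5$.

\end{document}
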